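# The minimum number of edges of a symmetric edge polytope

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G$ be a connected simple graph with $n$ vertices and $m$ edges. Its symmetric edge polytope is $P_G=\operatorname{conv}\{\pm(e_i-e_j):ij\in E(G)\}$, and $f_1(P_G)$ denotes the number of edges of $P_G$. Let $\tau=\tau(G)$ be the number of edges of $G$ that lie in a triangle, and let $\mu=m-n+1$ be the cyclomatic number. Trees give cross-polytopes, so we assume $\mu\ge1$.

The best lower bound we know of is due to Codenotti, Riccardi and Venturello [CRV]:
$$f_1(P_G)\ge m(2n-5)+\tau. \tag{1}$$
Equality holds only for $K_n$, $K_{1,1,n-2}$ and $K_{2,n-2}$, so (1) is attained for at most three values of $m$. Higashitani and Mori [HM] later showed that these are exactly the graphs for which $P_G$ is Minkowski decomposable. Hibi, Mori and Ohsugi [HMO] bounded a related quantity, the number of 4-cycles, in terms of $\mu$.

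We prove a stronger bound in the same invariants $n,m,\tau$ which is attained for **every** pair $(n,m)$. For large $n$ we also determine the **exact minimum** of $f_1(P_G)$ for every $m$.

For a strict partition $\lambda=(\lambda_1>\dots>\lambda_\ell>0)$ put
$$R_j(x)=(2j+1)\binom x2+2j^2x,\qquad w(\lambda)=\binom{\lambda_1+1}2+\sum_jR_j(\lambda_j),\qquad V(\lambda)=w(\lambda)+\lambda_1 .$$
Let $\Lambda(\mu,L)$ be the set of strict partitions of $\mu$ with $\lambda_1\le L$. We single out at most three *candidates* in it, dropping zero parts:

* the *quasi-clique* $\kappa$, which is $(k,k-1,\dots,1)$ with the part $\binom{k+1}2-\mu$ omitted, where $k$ is least with $\binom{k+1}2\ge\mu$;
* the *greedy* partition, which is the lexicographically largest element;
* the *balanced* partition $(\lfloor\mu/2\rfloor+1,\lceil\mu/2\rceil-1)$, if it lies in $\Lambda(\mu,L)$.

Taking maxima over the candidates, define
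$$M_0(\mu,L)=\max w(\lambda),\qquad M_1(\mu,L)=\mu+1+\max V(\lambda).$$
In the single case $(\mu,L)=(12,6)$ we add the candidate $(6,3,2,1)$.

**Theorem 1.** *Let $L=n-2$ if $\tau=m$, and $L=n-3$ otherwise. Then*
$$f_1(P_G)\ \ge\ 2m(m-1)-2M_1(\mu,L)+2\tau. \tag{2}$$
*Equality is attained for every $n$ and every $m$ with $n\le m\le\binom n2$.*

*The right side of (2) is always at least that of (1). It is strictly larger unless $(m,\tau)=(2n-4,0)$ or $m=\tau\in\{2n-3,\binom n2\}$. If $\tau<m$, it is at least $m(2n-5)+2\tau$.*

Let $\varphi(n,m)$ be the minimum of $f_1(P_G)$ over connected graphs with $n$ vertices and $m$ edges. Write $\mu+2=2s+q$ with $q\in\{0,1\}$, and set
$$\mathrm{Bip}(n,m)=\begin{cases}(\mu+1)(2\mu+1)&\text{if } m\le 2n-4,\\ \binom{3s}2+q(4s+1)&\text{if } 2n-3\le m\le 3n-9,\\ 0&\text{otherwise.}\end{cases}$$

**Theorem 2.** *There is an absolute constant $n_0$ such that, whenever $n\ge n_0$ or $m\le 2n-4$,*
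$$\varphi(n,m)=2m(m-1)-2\max\{M_0(\mu,n-2),\ \mathrm{Bip}(n,m)\}.$$

We do not compute $n_0$. Some restriction is necessary, because $K_{4,4}$ violates the formula.

Evaluating the formula shows that if $m/n\to c$, then $\varphi(n,m)/n^2\to 2c^2-D(c)$. The function $D$ has five phases, where $c_0=(19-\sqrt{11})/5\approx3.137$:

| $c$ | $[1,2]$ | $[2,\frac{29}{11}]$ | $[\frac{29}{11},3]$ | $[3,c_0]$ | $[c_0,\infty)$ |
|---|---|---|---|---|---|
| $D(c)$ | $4(c-1)^2$ | $4+5(c-2)^2$ | $\frac94(c-1)^2$ | $9+7(c-3)^2$ | $2(c-1)^2$ |

For $n\ll m\ll n^2$ we get $\varphi(n,m)\sim4mn$, which is twice the bound (1).

Our main tool is Kelmans' transformation [K], whose use for reduction to threshold graphs is standard [C]. The competition between quasi-cliques and quasi-stars (our greedy partitions) goes back to Ahlswede and Katona [AK]. The new point is that, although $f_1(P_G)$ is not monotone under the transformation along an edge, $f_1(P_G)-2\tau(G)$ is.

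## 2. Compression

A cycle is *short* if it has length 3 or 4. A 2-path (a path with two edges) is *closed* if it lies in a short cycle. For any graph, let $c_4$ be the number of 4-cycles, $p_2$ the number of 2-paths and $p$ the number of closed 2-paths. Put
$$w(G)=2c_4(G)+p(G).$$

The vertices of $P_G$ correspond to oriented edges of $G$. By [CRV, Lemma 3.2], two of them are adjacent if and only if they come from different edges and lie on no common directed short cycle. There are $2m(m-1)$ pairs coming from different edges. Each closed 2-path accounts for two nonadjacent pairs. Each 4-cycle accounts for four nonadjacent pairs of disjoint arcs, and such a pair determines its cycle. Hence
$$f_1(P_G)=2m(m-1)-2w(G). \tag{3}$$

For distinct vertices $u,v$ let $A=N(u)\setminus N[v]$, $B=N(v)\setminus N[u]$ and $C=N(u)\cap N(v)$. *Compressing $v$ to $u$* replaces the edge $vb$ by $ub$ for each $b\in B$. We write $\Delta$ for the resulting change in a quantity.

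For $x\ne u,v$ let $\alpha_x,\beta_x,\gamma_x$ be the numbers of neighbours of $x$ in $A,B,C$. Let $e$ be the number of $A$–$B$ edges. Writing $\operatorname{cd}$ for the number of common neighbours (the codegree), put
$$S=\sum_{x\neq u,v}\alpha_x\beta_x=\sum_{(a,b)\in A\times B}\operatorname{cd}(a,b).$$

**Lemma 3.** *We have $\Delta p_2=|A||B|$. If $uv$ is not an edge, then $\Delta c_4=S$. If $uv$ is an edge, then*
$$\Delta c_4=S-e,\qquad \Delta w\ge S-3e,\qquad \Delta(w+\tau)\ge0 .$$

*Proof.* The formula for $\Delta p_2$ follows from $p_2=\sum_x\binom{\deg x}2$.

Consider the 4-cycles that contain exactly one of $u,v$, with $x$ opposite to it. Their number changes by
$$\binom{\alpha_x+\beta_x+\gamma_x}2+\binom{\gamma_x}2-\binom{\alpha_x+\gamma_x}2-\binom{\beta_x+\gamma_x}2=\alpha_x\beta_x.$$
The number of 4-cycles with $u$ opposite to $v$ is unchanged. If $uv$ is an edge, the number of 4-cycles through it drops by $e$. This proves the formulas for $\Delta c_4$.

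Now let $uv$ be an edge. The number of closed 2-paths with ends $x,y$ is $\operatorname{cd}(x,y)$, except that it is $0$ when $x,y$ are nonadjacent and have codegree 1. Call such a pair *exceptional*.

The pair $\{u,v\}$ is unaffected. Among pairs avoiding $u$ and $v$, only those in $A\times B$ are affected, and their codegrees rise by one. Together they contribute at least $e$ to $\Delta p$.

For $x\ne u,v$ the sum $\operatorname{cd}(x,u)+\operatorname{cd}(x,v)$ is unchanged. So these two pairs cause a loss only if the number of exceptional pairs among them grows.

* If $x\in C$, neither pair is exceptional.
* If $x\in A$, the codegree of the one nonadjacent pair changes from $1+\beta_x+\gamma_x$ to $1+\gamma_x$. We lose 1 exactly when $\gamma_x=0<\beta_x$.
* If $x\in B$, we likewise lose 1 exactly when $\gamma_x=0<\alpha_x$.
* Otherwise the codegrees change from $(\alpha_x+\gamma_x,\beta_x+\gamma_x)$ to $(\alpha_x+\beta_x+\gamma_x,\gamma_x)$. We lose at most 1, and only if $\alpha_x\beta_x>0$.

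Let
$$Y=\{x\in A:\alpha_x=\gamma_x=0<\beta_x\}\cup\{x\in B:\beta_x=\gamma_x=0<\alpha_x\}.$$
A vertex outside $Y$ that causes a loss has $\alpha_x\beta_x\ge1$. Thus $\Delta p\ge e-S-|Y|$, and
$$\Delta w\ge S-e-|Y|.$$
Every vertex of $Y$ lies on an $A$–$B$ edge, so $|Y|\le2e$ and $\Delta w\ge S-3e$.

To estimate $\Delta\tau$, identify each edge $vb$ with its replacement $ub$. An edge in a triangle remains in one: a triangle $vby$ becomes $uby$, and if $y\in C$, then $vy$ lies in $uvy$. Let $e_0$ be the number of $A$–$B$ edges in no triangle, so that $S\ge e-e_0$. These $e_0$ edges newly lie in triangles. So does the edge joining each $x\in Y$ to $\{u,v\}$. Hence $\Delta\tau\ge e_0+|Y|$, and $\Delta(w+\tau)\ge0$. ∎

### Reduction to a cone

Choose a *root* $u$ of $G$. Compress each neighbour of $u$ to $u$ in turn, including newly acquired neighbours. The result is a cone $K_1\vee H$ with apex $u$. The graph $H$ on $V(G)\setminus\{u\}$ consists of the $\mu$ edges outside a spanning tree of $G$ that contains all edges at $u$.

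An edge with both ends in the current neighbourhood of $u$ never moves. So at each step $N_H(v)=C$ and all $A$–$B$ edges belong to $H$. No edge is an $A$–$B$ edge in two different steps.

Call an edge of $H$ *weak* if it lies in at most two triangles of $H$, and let $z(H)$ be the number of weak edges. An $A$–$B$ edge that is not weak contributes at least 3 to $S$. Lemma 3 therefore gives
$$(w+\tau)(G)\le(w+\tau)(K_1\vee H),\qquad w(G)\le w(K_1\vee H)+3z(H). \tag{4}$$

Put $F(H)=2c_4(H)+3p_2(H)$. Let $\delta(H)$ be the number of pairs at distance 1 or 2 in $H$, and $\nu(H)$ the number of nonisolated vertices. Sorting cycles and paths by the position of the apex gives
$$w(K_1\vee H)=F(H)+2\mu+\delta(H),\qquad \tau(K_1\vee H)=\mu+\nu(H). \tag{5}$$

### Reduction to a partition

The *diagram* of $\lambda$ consists of the cells $(j,i)$ with $j\le i<j+\lambda_j$, where $j$ is the row and $i$ the column. Column $i$ is *full* if it has height $i$. Give cell $(1,i)$ the weight $4i$, and give cell $(j,i)$ with $j\ge2$ the weight $(2j+1)i-j$. The total weight is $V(\lambda)$. If column $i$ has height $h$, its weight is
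$$g(i,h)=(h+1)^2(i-1)+\binom{h+2}2+1 .$$

Let $H_\lambda$ be the graph on $\{0,\dots,\lambda_1\}$ with an edge $\{j-1,i\}$ for each cell $(j,i)$. Let $T_\lambda=K_1\vee H_\lambda$. It has two universal vertices, so all its 2-paths are closed.

Build $T_\lambda$ by adding the vertices $1,2,\dots$ in order. If column $i$ has height $h$, then vertex $i$ is joined to $h+1$ universal vertices of a graph on $i+1$ vertices. This creates $\binom{h+1}2(i-1)$ 4-cycles and $\binom{h+1}2+(h+1)i$ 2-paths, so $w$ grows by $g(i,h)-1$. Hence
$$w(T_\lambda)=w(\lambda),\qquad (w+\tau)(T_\lambda)=V(\lambda)+\mu+1. \tag{6}$$

The *rank* of a graph is the number of edges in a spanning forest. We write $d_1\ge d_2\ge\cdots$ for its degrees, padded with zeros.

**Lemma 4.** *If $H$ has $\mu$ edges and rank $\rho$, then there is a strict partition $\lambda$ of $\mu$ with $\lambda_1=\rho$ such that*
$$(w+\tau)(K_1\vee H)\le V(\lambda)+\mu+1,\qquad w(\lambda)-w(K_1\vee H)\ge\tfrac12\sum_i\bigl(d_i(H_\lambda)-d_i(H)\bigr)^2 .$$

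*Proof.* Let the nontrivial components of $H$ have ranks $\rho_i$. Then
$$\delta\le\sum_i\binom{\rho_i+1}2\le\binom{\rho+1}2,\qquad \delta+\nu\le\sum_i\binom{\rho_i+2}2\le\binom{\rho+2}2 .$$
Equality holds throughout for every $H_\lambda$ with $\lambda_1=\rho$.

By Lemma 3, any compression raises $F$ by at least $\Delta p_2=|A||B|$. First merge the nontrivial components by compressions, discarding isolated vertices. This gives a connected graph on $\rho+1$ vertices. Then, while possible, compress pairs at distance at most 2 with $A,B\neq\emptyset$. This preserves connectivity, and it terminates because $p_2$ increases.

In the final graph a vertex of maximum degree is universal. Hence every pair has $A=\emptyset$ or $B=\emptyset$. Ordering the vertices by degree shows that the graph is some $H_\lambda$. Now (5) and (6) give the first inequality, and also
$$w(\lambda)-w(K_1\vee H)\ge p_2(H_\lambda)-p_2(H)=\tfrac12\sum_i(d_i'^2-d_i^2),$$
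where $d_i=d_i(H)$ and $d_i'=d_i(H_\lambda)$.

A compression spreads two degrees apart and preserves their sum, so $d'$ majorizes $d$. Summation by parts gives $\sum d_i(d'_i-d_i)\ge0$. Thus $\sum(d_i'^2-d_i^2)\ge\sum(d_i'-d_i)^2$. ∎

**Lemma 5.** *Let $H=K_N-E(J)$ have $\mu$ edges, where $J$ has at most $N-2$ edges. If $J$ has $r$ pairs of disjoint edges, then*
$$w(K_1\vee H)\le w(\kappa)-(2N-7)r.$$

*Proof.* Let $p_3$ count paths with three edges. By inclusion–exclusion, up to a term depending only on $N$ and $|E(J)|$,
$$F(H)=2\bigl[(N-3)p_2(J)+2r-p_3(J)+c_4(J)\bigr]+3p_2(J).$$
Here $p_2(J)=\binom{|E(J)|}2-r$ and $p_3(J)\ge c_4(J)$. When $J$ is a star we have $H=H_\kappa$ and $r=p_3(J)=c_4(J)=0$. Now apply (5). ∎

## 3. Optimizing over partitions

Put $y=\mu-\lambda_1-\lambda_2$. Call $\lambda$ *thick* if $\mu\ge2\lambda_1$ and $\lambda_2\le4y+1$, and *thin* otherwise. A thin partition has $\mu\le\frac94\lambda_1$. Every strict partition of $\mu$ has $\lambda_1\ge\kappa_1$.

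**Lemma 6.** *If $\lambda\ne(6,3,2,1)$ is thick, then $V(\lambda)\le V(\kappa)$, and hence $w(\lambda)\le w(\kappa)$.*

*For large $\mu$ we have $w(\kappa)\ge\mu^2$, and every thick $\lambda$ satisfies one of the following, with an absolute constant $\varepsilon>0$:*

* *(a) $w(\kappa)-w(\lambda)\ge\varepsilon\mu^{3/2}$;*
* *(b) $\lambda_1=O(\sqrt\mu)$ and $w(\kappa)-w(\lambda)\ge\varepsilon\sqrt\mu\,(\lambda_1-\kappa_1)$.*

*Proof.* A thick partition has $\ell\ge3$ rows. Its first $\ell$ columns are full. The other $t=\lambda_1-\ell$ columns have heights $\ell\ge h_1\ge\dots\ge h_t\ge1$. If $t\le1$ then $\lambda=\kappa$. So assume $t\ge2$, which gives $\mu\ge10$.

Put $E(\lambda)=V(\lambda)-(\mu+2)^2$ and $X=(\ell-1)(\ell-2)$. Summing column weights gives, for any strict partition,
$$E(\lambda)=\frac{(\ell+1)X}2-5+\sum_a\phi(h_a)+\sum_{a<b}\bigl((h_b+1)^2-2h_ah_b\bigr), \tag{7}$$
where
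$$\phi(h)=1-X+(h-1)\Bigl[\tfrac32(\ell-2)-(\ell-\tfrac12)(\ell-h)\Bigr].$$

First apply (7) to quasi-cliques. For $\mu=10,\dots,14$ it gives $E(\kappa)=10,5,1,4,14$. For a quasi-clique with $\ell\ge5$ rows we have
$$\phi(h)\ge1-X-(\ell-\tfrac12)(h-1)(\ell-1-h)\ge1-X-\ell X/4,$$
so $E(\kappa)\ge(\ell-2)X/4-4$. Thus $E(\kappa)\ge1$ for $\mu\ge10$, and $E(\kappa)=\Omega(\mu^{3/2})$. In particular $w(\kappa)\ge\mu^2$.

Return to $\lambda$, and let $t_0=\min\{\ell-1,\lfloor\ell/2\rfloor+2\}$.

**Case 1: $t\ge t_0$.** We show that $E(\lambda)\le1$. This gives $V(\lambda)\le V(\kappa)$ and (a).

Add the columns in order, and let $\mu_i$ be the number of cells in the first $i$ columns. Adding a column $i>\ell+t_0$ of height $h$ does not increase $E$:

* If $h=1$, then $\mu_i=\mu-\lambda_1+i\ge2i$. The change is $4i-2\mu_i-3<0$.
* If $h=2$, then $\mu_i=2i-1+y$ and $i\le\lambda_2+1$. The change is $i-2-4y\le0$.
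* If $h\ge3$, then by (7) the change is at most $\phi(h)+2h+1-h^2$, which is convex in $h$. At $h=\ell$ it equals $4-\ell-X/2\le0$, which settles $\ell=3$. At $h=1$ it equals $3-X$, which is negative for $\ell\ge4$.

It therefore suffices to bound (7) when $t=t_0$. The quadratic part of (7) is $\sum_a(\ell+a-\frac12)h_a^2-(\sum_ah_a)^2$, which is convex since $t_0<\ell$. So the maximum on the simplex $\ell\ge h_1\ge\dots\ge h_{t_0}\ge1$ occurs at a vertex. There $r$ heights equal $\ell$, the other $q=t_0-r$ heights equal 1, and
$$E=-5+\frac X2(\ell+1+2r-r^2-2q)+r-\binom r2(\ell-3)+q^2-2rq(\ell-2).$$
For $\ell=3$ the values are $-1,-2,1$. For $\ell=4$ they are $1,-2,-2,1$.

For $\ell\ge5$ we have $t_0=\lfloor\ell/2\rfloor+2\ge(\ell+3)/2$. If $r=0$, then $E\le-5-X+t_0^2\le0$. If $r\ge1$, then $q\le\ell-2$, so
$$E\le-4+(\ell-2)\Bigl[\tfrac{\ell-1}2(4r-r^2-2)-(2r-1)q\Bigr].$$
The bracket is clearly negative for $r\ge4$. It is negative for $r=1,2,3$ because $q\ge(\ell+3)/2-r$.

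**Case 2: $2\le t<t_0$.** Here $\ell\ge4$ and $t\le\ell/2+1$, so $\ell$ and $\lambda_1$ are both $\Theta(\sqrt\mu)$. As long as $\lambda_1>\kappa_1$, apply one of the following moves.

* If $h_1=1$, replace the last $t$ columns by one column of height $t$. This raises $V$ by $(t-1)[(t-1)\ell-(3t+4)/2]\ge(t-1)(\ell-5)$. Here $\ell=4$ occurs only for $(6,3,2,1)$.
* If $h_1\ge2$ and $h_t=1$, move the cell of the last column into column $\ell+1$. This raises $V$ by at least $7\ell+4-4(\ell+t)\ge\ell$.
* If $h=h_t\ge2$, use the cells of the last column to fill earlier columns from left to right. There is room because $\lambda_1>\kappa_1$. Every new cell has row at least $h+1$ and column at least $\ell+1$. So $V$ rises by at least
$$h\bigl((2h+3)\ell+h+2\bigr)-g(\ell+t,h)\ge\tfrac12\ell(h^2-3)+\tfrac12(h^2+h-4)>\ell/2 .$$

Each move decreases $t$ and does not decrease $\ell$. So $t<t_0$ persists, and $(6,3,2,1)$ is never produced. Once $\lambda_1=\kappa_1$, Lemma 5 gives $V(\lambda)\le V(\kappa)$. For large $\mu$, each removed column gains at least $\ell/2$, which proves (b). ∎

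**Lemma 7.** *Let $k\in\{2,3\}$ and $s=\sum_{j\ge k}\lambda_j$. Then $R_k(s)-\sum_{j\ge k}R_j(\lambda_j)$ is nonnegative, and it is at least $\frac12s(s-\lambda_k)-O(\mu^{3/2})$.*

*Proof.* Merge rows $k+1,k+2,\dots$ into row $k$ in this order. When row $k+d$, of length $b$, is merged, row $k$ has length $a\ge d(b-1)+d(d+3)/2$. The gain is
$$b\bigl[(2k+1)a-d(b-1)-2d(2k+d)\bigr].$$
This is nonnegative because $(2k+1)(d+3)\ge4(2k+d)$. It is also at least $ab-4kdb$, because $d(b-1)+2d^2\le4a$. Finally $d\le\sqrt{2\mu}$, and the terms $ab$ sum to $\sum_{k\le i<j}\lambda_i\lambda_j\ge\frac12s(s-\lambda_k)$. ∎

**Proposition 8.** *Every $\lambda\in\Lambda(\mu,L)$ satisfies $w(\lambda)\le M_0(\mu,L)$ and $V(\lambda)+\mu+1\le M_1(\mu,L)$.*

*Proof.* Lemma 6 handles all thick partitions except $(6,3,2,1)$. That partition has $w=192=w(\kappa)$ and $V=198$. It is a candidate if $L=6$. If $L\ge7$, the balanced partition $(7,5)$ has $V=202$.

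Let $\lambda$ be thin. If $\mu<2\lambda_1$, merge all rows below the second into row 2. Otherwise $\lambda_2\ge4y+2$, and we merge all rows below the third into row 3. The result lies in $\Lambda(\mu,L)$, and by Lemma 7 neither $w$ nor $V$ decreases.

In the three-row case, move cells from row 3 to row 1 or row 2 as long as the result stays in $\Lambda(\mu,L)$. Each move loses $7y+11$ and gains at least $\min\{4\lambda_1+3,5\lambda_2+8\}\ge16y+15$. We reach the greedy partition or a partition with at most two rows.

On partitions with at most two rows, $w$ and $V$ are convex in $\lambda_1$. Their maxima therefore occur at the greedy or the balanced partition. ∎

## 4. Proof of Theorem 1

Reduce $G$ to a cone $K_1\vee H$. If $\tau<m$, begin by compressing along an edge $uv$ that lies in no triangle, so that $v$ is isolated in $H$. In either case $H$ has rank at most $L$. By (4), Lemma 4 and Proposition 8,
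$$w(G)+\tau\le M_1(\mu,L). \tag{8}$$
By (3), this is (2).

For sharpness, let $\lambda$ maximize $V$ on $\Lambda(\mu,n-2)$, and attach $n-2-\lambda_1$ pendant edges to $T_\lambda$. If there are none, then $\tau=m$. Otherwise $\lambda\in\Lambda(\mu,n-3)$. In both cases (6) gives equality in (8).

It remains to compare (2) with (1). Adding a column $i$ of height $h$ to a diagram increases $\mu(\mu+\lambda_1+1)-w(\lambda)$ by
$$(h^2-1)(i-h)+(2h+1)y_i,$$
where $y_i$ is the number of earlier cells in rows below row $h$. Thus $w(\lambda)\le\mu(\mu+\lambda_1+1)$, with equality only for a single row or a staircase $(k,k-1,\dots,1)$. Consequently
$$M_1(\mu,L)\le(\mu+1)m',\qquad m'=\mu+1+\min\{L,\mu\}. \tag{9}$$

If $\tau=m$, then $m'\le m$, so the right side of (2) is at least $m(2n-4)$. Equality requires a single row or a staircase with $\lambda_1=n-2$, that is, $m=2n-3$ or $m=\binom n2$.

If $\tau<m$, then $m'=\min\{m-1,2\mu+1\}$, and
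$$2M_1\le2\mu(m-1)+(m-1)+(2\mu+1)=2m\mu+m .$$
So the right side of (2) is at least $m(2n-5)+2\tau$. Agreement with (1) requires $\tau=0$ and $m-1=2\mu+1$, that is, $m=2n-4$. ∎

## 5. Proof of Theorem 2

Write $M_0=M_0(\mu,n-2)$. By (3), we must show that the maximum of $w(G)$ is $\max\{M_0,\mathrm{Bip}(n,m)\}$. The relevant values are attained by attaching pendant edges to one of these graphs:

* $T_\lambda$, for a candidate $\lambda$;
* $K_{2,\mu+1}$, which has at most $n$ vertices exactly when $m\le2n-4$;
* $K_{3,s}$ with $q$ further vertices joined to two vertices of the 3-side, which has at most $n$ vertices exactly when $m\le3n-9$.

By (8) and (9), $w(G)\le(\mu+1)(2\mu+1)$ always holds. This settles $m\le2n-4$ for all $n$.

Suppose the theorem fails for arbitrarily large $n$. Then there is a sequence of graphs $G$, with $n\to\infty$ and $\mu\ge n-2$, each maximizing $w$ for its pair $(n,m)$ and satisfying
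$$w(G)>\max\{M_0,\mathrm{Bip}(n,m)\}. \tag{10}$$
We pass to subsequences freely. For each choice of root, Section 2 provides a graph $H$ and a partition $\lambda$.

### Step 1. For every root, $\lambda$ is thin

Suppose $\lambda$ is thick. Put $k=\kappa_1=\Theta(\sqrt\mu)$, $d=\lambda_1-k$ and $z=z(H)$. By (4), (10) and Lemmas 4 and 6,
$$0\le w(\kappa)-w(\lambda)\le w(\kappa)-w(K_1\vee H)<3z\le3\mu. \tag{11}$$
So $z\ge1$, and Lemma 6(b) must hold. Hence $\lambda_1=O(k)$ and $dk=O(z)$.

The graph $H$ has $N\le2\lambda_1$ nonisolated vertices, so $w(K_1\vee H)=2c_4(H)+O(k^3)$ by (5). Two edges are opposite in two 4-cycles if they span a $K_4$, and in at most one otherwise. A weak edge lies in at most one $K_4$. Therefore
$$2c_4(H)\le\binom\mu2+\binom{\mu-z}2+z\le\mu^2-\frac{z\mu}2+\mu .$$
Since $w(\kappa)\ge\mu^2$, (11) gives $z=O(k)$. Hence $d=O(1)$.

If $\rho'$ is the largest rank of a component of $H$, then $\binom k2<\mu\le\lambda_1(\rho'+1)/2$. Thus $\rho'\ge k-O(1)$ and $N=k+O(1)$. So the complement $J$ of $H$ on its nonisolated vertices has $O(k)$ edges.

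Every weak edge meets one of the $O(1)$ vertices of $J$-degree at least $N/2-2$. If $r$ weak edges share a vertex, their other ends span at least $r(r-3)/2$ edges of $J$. It follows that $z=O(\sqrt k)$, and therefore $d=0$.

Now $H$ has rank $k$ and more than $\binom k2$ edges. If its nonisolated part is disconnected, that part must be $K_k\cup K_2$. Then $z=1$ and $w(\kappa)-w(K_1\vee H)\ge3(k-1)$, contradicting (11).

So $N=k+1$ and $|E(J)|\le N-2$. By Lemma 5 and (11), $J$ has no two disjoint edges, so it is a star or a triangle. Since $z\ge1$, we conclude:

> $(*)$ Apart from isolated vertices, $H$ consists of a $k$-clique $K$ and a vertex $x$ with between one and three neighbours in $K$.

In particular $G$ contains a $k$-clique $K_0$. Start again with a root $u\in K_0$. The new graph $H$ contains $K_0-u$ and only $O(k)$ other edges. Its rank is $O(k)$, so its partition is thick, and $(*)$ holds again.

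We claim that every compression in this second reduction has $S\ge3e$. This is clear if no $A$–$B$ edge is weak. Otherwise some $A$–$B$ edge joins $x$ to $K$. Since $N_H(v)=C$ is disjoint from $A\cup B$, we get $v\notin K\cup\{x\}$. Hence $C=\emptyset$ and $A\supseteq K_0-u$. Every $x'\in K$ then has $\alpha_{x'}\ge k-3$, while $\sum_{x'\in K}\beta_{x'}\ge\max\{1,e-3\}$. So $S\ge3e$ for $k\ge15$.

By Lemma 3, $w(G)\le w(K_1\vee H)=w(\kappa)$. This contradicts (10).

### Step 2. The approximate structure of $G$

By Step 1, $m=O(n)$, and we may assume $m/n\to c\ge2$. For any root,
$$M_0-O(n)\le w(K_1\vee H)\le w(\lambda)\le M_0. \tag{12}$$
So the row merging in Proposition 8 gains only $O(n)$. By Lemma 7 it moves only $o(n)$ cells. We may therefore assume
$$(\lambda_1,\lambda_2,\lambda_3)/n\to(a,b,\eta),\qquad a+b+\eta=c-1,\qquad \eta\le b/4 .$$

By (12) and Proposition 8, this limit maximizes $2a^2+\frac52b^2+\frac72\eta^2$ subject to $1\ge a\ge b\ge\eta\ge0$ and the given sum. Its value is at least $(c-1)^2$, because $M_0\ge w(\kappa)\ge\mu^2$.

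If $\eta>0$, moving mass from $\eta$ to $a$ or $b$ increases the value, so $a=b=1$. Comparison with $(c-1)^2$ then gives $5\eta^2-8\eta+1\ge0$. If $\eta=0$, strict convexity gives $a=1$ or $a=b$. When $a=1>b$, comparison with the balanced point gives $11b^2-18b+7\ge0$. So $(a,b,\eta)$ has one of three forms:
$$\text{(I) } (1,b,0),\ b\le\tfrac7{11};\qquad\text{(II) } (a,a,0),\ a=\tfrac{c-1}2;\qquad\text{(III) } (1,1,\eta),\ 0<\eta<\tfrac17 .$$

By Lemma 4 and (12), the three largest degrees of $H$ are $an$, $bn$ and $\eta n$, up to $o(n)$. The corresponding stars contain all but $o(n)$ edges of $H$. Since $H$ has rank $an+o(n)$, the first star covers all but $o(n)$ of its nonisolated vertices. Since $\eta>0$ forces $a=b$, the three leaf sets are nested up to $o(n)$ vertices.

We now find one more star in $G$. If $G$ has a vertex of degree $n-o(n)$ along a subsequence, take it as the root and use its star.

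Otherwise every root gives form (II). Let $x_1,x_2$ be the two star centres for some root, and start again with root $x_1$. The new $H$ contains all but at most one of the edges from $x_2$ to $N(x_1)\cap N(x_2)$. So $x_2$ is again a centre. The other new centre $x_3$ has the same leaves, up to $o(n)$ vertices.

In all cases we obtain *hubs* $x_1,x_2,x_3,x_4$ and sets of non-hubs $U_1=U_2\supseteq U_3\supseteq U_4$, with $x_i$ adjacent to all of $U_i$. The sizes of these sets are $an,an,bn,\eta n$, up to $o(n)$. We omit $x_3$ if $b=0$, and $x_4$ if $\eta=0$. These stars together have cyclomatic number $\mu-o(n)$.

Delete from $G$ all edges that lie in no short cycle. This does not change $w$. Only $o(n)$ edges remain outside the stars, because adding a short cycle with a new edge raises the cyclomatic number and adds at most four edges. So all but $o(n)$ vertices of $U_1$ are *typical*, meaning that they meet only star edges. Call an edge *outer* if it meets no hub.

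### Step 3. The exact structure of $G$

We use three observations.

**Optimality.** No graph on $n$ vertices with cyclomatic number at most $\mu$ has larger $w$ than $G$, since it extends to a connected graph with $m$ edges. Also, no vertex of $G$ is adjacent to all other nonisolated vertices. Otherwise $G$ would extend to a cone with $n$ vertices and $m$ edges, and Lemma 4 and Proposition 8 would give $w(G)\le M_0$.

**Values.** Define the *value* of a vertex $x$ as $\sum_{x'\text{ typical}}\pi(x,x')$. Here $\pi(x,x')=\operatorname{cd}(x,x')^2$, except that $\pi=0$ for exceptional pairs. If boundedly many edges are changed, then $\Delta w$ equals the total change in the values of their ends, up to $o(n)$.

To see this, let $Z$ be the set of untouched typical vertices. The graph $G-Z$ has $o(n)$ edges, so only $o(n)$ affected 4-cycles and 2-paths avoid $Z$. The 2-paths centred in $Z$ stay closed. Every other affected 4-cycle has some $x'\in Z$ opposite an end $x$ of a changed edge, and every other affected 2-path joins such a pair. The 4-cycles and closed 2-paths of this pair contribute exactly $\pi(x,x')$ to $w$.

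Thus, up to $o(n)$, outer edges can be deleted for free. The value of a non-hub depends only on its hub neighbours. The total value of the hubs depends only on the graph $\Gamma$ that they induce.

**Upgrading.** A non-hub with at most one hub neighbour can be given the hub neighbourhood $\{x_1,x_2\}$ while raising the cyclomatic number by at most one. If it has no hub neighbour but is connected to the hubs, we also delete the first edge of a path to them, which is outer.

We now consider three cases. In the first two, values are in units of $n$, up to $o(1)$.

**Form (I).** Any bounded excess of the cyclomatic number over $\mu$ can be removed at a cost of $5b$ per unit. If $b>0$, delete edges from $x_3$ to typical vertices. If $b=0$, delete outer edges that lie on cycles. These exist because the edges meeting $x_1$ or $x_2$ have cyclomatic number at most $n-2\le\mu$.

Suppose a non-hub is not adjacent to both $x_1$ and $x_2$. If it has two hub neighbours, replacing $x_3$ by the missing hub gains $4-4b>0$. Otherwise, upgrading it gains at least $4-5b>0$ after the cost. So every non-hub is adjacent to both.

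If $b=0$, the edge $x_1x_2$ has value 2, so it is present. If $b>0$, a hub graph with $0$, $1$ or $2$ edges has value at most $0$, $2$ or $4+2b$ respectively, and the triangle has value $6+6b$. Completing $\Gamma$ would gain at least $\min\{6-9b,\,4-4b,\,2-b\}>0$ after the cost. So $\Gamma$ is complete and $x_1$ is universal, a contradiction.

**Form (III), or form (II) with $\mu\ge2n-5$.** Here $a=1$, and excess can be removed at a cost of $7\eta<1$ per unit. If $\eta>0$, delete edges from $x_4$ to typical vertices. If $\eta=0$, delete outer edges on cycles. These exist because the edges meeting three hubs have cyclomatic number at most $2n-5$.

Adding a missing edge among $x_1,x_2,x_3$ gains at least 2. If another vertex is not adjacent to all three, adding the missing edges (at most three) creates at least $2n-o(n)$ new 4-cycles and so gains at least 4. Hence $x_1$ is universal, again a contradiction.

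**Form (II) with $\mu\le2n-6$.** Measure values in units of $an$. A non-hub with $0,1,2,3$ hub neighbours has value $0,0,4,9$. A hub graph with $0,1,2,3$ edges has value $0,2,6,12$.

Since $\mu<2n-5$, some edge at a hub is missing. By adding an edge or upgrading, we can gain at least 2 while raising the cyclomatic number by at most one. Therefore $G$ still has cyclomatic number exactly $\mu$. It also has no outer edge, since such an edge lies on a cycle and could be deleted for free.

So every nonisolated non-hub has degree 2 or 3. Let $q$ and $s$ be the respective numbers of such vertices. Then $q\le1$, since otherwise isolating one vertex of degree 2 and giving another its third hub gains $5-4>0$.

We check that $\Gamma$ has no edges.

* If $\Gamma$ has three edges, or has two edges and $q=0$, then some hub is adjacent to all other nonisolated vertices.
* If $\Gamma$ has one or two edges and $q=1$, delete an edge of $\Gamma$ and give the vertex of degree 2 its third hub. This gains at least $5-4>0$.
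* If $\Gamma$ has one edge and $q=0$, isolate a vertex of degree 3 and complete $\Gamma$. This gains $10-9>0$.

Each possibility contradicts optimality. So, apart from isolated vertices, $G$ is $K_{3,s}$ with $q\le1$ further vertices of degree 2, and $\mu+2=2s+q$. It has at most $n$ vertices, so $m\le3n-9$ and $w(G)=\mathrm{Bip}(n,m)$. This contradicts (10) and proves Theorem 2. ∎

## References

[AK] R. Ahlswede and G. O. H. Katona, *Graphs with maximal number of adjacent pairs of edges*, Acta Math. Acad. Sci. Hungar. 32 (1978), 97–120.

[C] P. Csikvári, *Applications of the Kelmans transformation: extremality of the threshold graphs*, Electron. J. Combin. 18 (2011).

[CRV] G. Codenotti, R. Riccardi and L. Venturello, *The number of edges of a symmetric edge polytope*, arXiv:2512.16572.

[HM] A. Higashitani and A. Mori, *Minkowski decomposability of symmetric edge polytopes*, arXiv:2608.02445.

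[HMO] T. Hibi, A. Mori and H. Ohsugi, *The number of 4-cycles and the cyclomatic number of a finite simple graph*, Australas. J. Combin. 85 (2023), 15–34.

[K] A. K. Kelmans, *On graphs with randomly deleted edges*, Acta Math. Acad. Sci. Hungar. 37 (1981), 77–88.
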